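\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\RR}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[A direct proof of convergence to separate variables solutions]{A direct proof of convergence to separate variables solutions for the $p$-Laplacian equation with gradient source}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorems of Lauren\c{c}ot and Stinner on the large time behaviour of nonnegative solutions to $\partial_t u-\Delta_p u=|\nabla u|^q$, $p>2$, $q\ge p-1$, with homogeneous Dirichlet boundary conditions. Two explicit barriers show that $t^{1/(p-2)}u(t)$ is eventually comparable to the distance to the boundary. This yields both the limiting profile and the convergence, without half-relaxed limits or gradient estimates for $u$. Rates of convergence are obtained as well.
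\end{abstract}

\maketitle

\section{Introduction}

The large time behaviour of nonnegative solutions to
\begin{align}
\partial_t u-\Delta_p u&=|\nabla u|^q\,, && (t,x)\in Q:=(0,\infty)\times\Omega\,,\label{a1}\\
u&=0\,, && (t,x)\in(0,\infty)\times\partial\Omega\,,\label{a2}\\
u(0)&=u_0\,, && x\in\Omega\,,\label{a3}
\end{align}
where $\Delta_p u:=\operatorname{div}(|\nabla u|^{p-2}\nabla u)$, depends on the position of $q$ with respect to $p-1$ and $p$. For $q<p-1$, solutions may converge to non-zero steady states \cite{BLS10}. For $p=2$ and $q>1$, global classical solutions decay as those of the heat equation do \cite{BDHL07}. For $q>p$, the gradient may blow up in finite time, and the boundary condition then has to be relaxed in order to continue the solution \cite{AB15,So02}.

In the range $p>2$, $q\ge p-1$, Lauren\c{c}ot and Stinner \cite{LS12} proved that $t^{1/(p-2)}u(t)$ converges to a profile which is independent of $u_0$. The purpose of this note is to give a simpler proof of their two main theorems. Throughout, $\Omega$ is a bounded domain of $\RR^N$ with $C^2$ boundary, $p>2$, $q\ge p-1$,
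$$
\alpha:=\frac1{p-2}\,,
$$
and $C_0(\bar\Omega)$ is the space of continuous functions on $\bar\Omega$ which vanish on $\partial\Omega$. The initial condition satisfies
\begin{equation}\label{a4}
u_0\in C_0(\bar\Omega)\,,\qquad u_0\ge0\,,\qquad u_0\not\equiv0\,.
\end{equation}
As in \cite{LS12}, equations are understood in the viscosity sense and boundary conditions hold pointwise.

\begin{definition}\label{defa}
A solution to \eqref{a1}-\eqref{a3} is a continuous function on $[0,\infty)\times\bar\Omega$ which solves \eqref{a1} in the viscosity sense and satisfies \eqref{a2} and \eqref{a3} at every point.
\end{definition}

The first result deals with the exponent $q=p-1$, for which the source term is seen in the limit.

\begin{theorem}\label{th1}
Let $q=p-1$. The problem
\begin{equation}\label{a5}
-\Delta_p f-|\nabla f|^{p-1}-\alpha f=0 \;\text{ in }\;\Omega\,,\qquad f>0\;\text{ in }\;\Omega\,,
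\end{equation}
has exactly one solution $f\in C_0(\bar\Omega)$, and $f\in W^{1,\infty}(\Omega)$. For every $u_0$ satisfying \eqref{a4}, the problem \eqref{a1}-\eqref{a3} has exactly one solution $u$, and $\|t^\alpha u(t)-f\|_\infty\to0$ as $t\to\infty$. More precisely, there is $C>0$ such that, for $t$ large enough,
\begin{equation}\label{a6}
|t^\alpha u(t,x)-f(x)|\le \frac Ct\,f(x)\,,\qquad x\in\bar\Omega\,.
\end{equation}
\end{theorem}

For larger exponents, the profile is that of the $p$-Laplacian equation.

\begin{theorem}\label{th2}
Let $q>p-1$. The problem
\begin{equation}\label{a7}
-\Delta_p f_0-\alpha f_0=0 \;\text{ in }\;\Omega\,,\qquad f_0>0\;\text{ in }\;\Omega\,,
\end{equation}
has exactly one solution $f_0\in C_0(\bar\Omega)$. Let $u_0$ satisfy \eqref{a4} and, when $q>p$,
\begin{equation}\label{a8}
u_0\le \frac{f}{\|\nabla f\|_\infty}\;\text{ in }\;\bar\Omega\,,
\end{equation}
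with $f$ as in Theorem~\ref{th1}. Then \eqref{a1}-\eqref{a3} has exactly one solution $u$, and
\begin{equation}\label{a9}
\|t^\alpha u(t)-f_0\|_\infty=O\big(t^{-(q-p+1)/q}\big)\;\text{ as }\;t\to\infty\,.
\end{equation}
\end{theorem}

Apart from the rates, these are Theorems~1.2 and~1.3 of \cite{LS12}. The rate \eqref{a6} is optimal, as the solution $(1+t)^{-\alpha}f$ shows; no such claim is made for \eqref{a9}. The condition \eqref{a8} serves only to construct $u$, and \eqref{a9} holds whenever a solution in the sense of Definition~\ref{defa} exists.

The proof in \cite{LS12} uses two supersolutions for the decay rate, two boundary estimates, and a Lipschitz estimate for $u(t)$ based on \cite{KK00}, and concludes by taking half-relaxed limits in self-similar variables. It also relies on an existence theorem of Da Lio \cite{dL02} and on the theorem of Manfredi and Vespri \cite{MV94}, which provides $f_0$ and the large time behaviour of the $p$-Laplacian equation. None of these results is used below. Instead, we show in Section~\ref{sec:b} that, for large times,
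$$
c\,t^{-\alpha}\,d(x)\le u(t,x)\le C\,t^{-\alpha}\,d(x)\,,\qquad d(x):=\operatorname{dist}(x,\partial\Omega)\,.
$$
Each inequality comes from a single barrier, valid for all $q\ge p-1$. These bounds give a comparison lemma for \eqref{a5} and \eqref{a7} in a few lines, and the profiles follow by Perron's method (Section~\ref{sec:c}). The upper barrier also gives the existence of $u$ for $q\le p$ (Section~\ref{sec:d}). Finally, $u$ is trapped between two time translates of the separate variables solution, up to a small correction when $q>p-1$ (Section~\ref{sec:e}).

This trapping argument goes back to Aronson and Peletier \cite{AP81} for the porous medium equation; see \cite{SV13} for doubly nonlinear diffusion. From \cite{LS12} we borrow the exponential shape of the upper barrier, the exponential change of unknown, the supersolution $f/\|\nabla f\|_\infty$, and the idea of deducing elliptic comparison from parabolic comparison. A waiting time proportional to $\|u_0\|_\infty$, as in Lemma~\ref{leb2}, appears for $p=2$ in \cite{PZ12}. The lower barrier is Hopf's function carried along a path, as in classical proofs of the parabolic strong maximum principle of Nirenberg \cite{Ni53}. The Lipschitz bound for the profiles uses the method of Ishii and Lions \cite{IL90}.

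\medskip

We end this introduction with some notation and the tools we need. For $\xi\in\RR^N$ and a symmetric matrix $X$, put
$$
F_0(\xi,X):=-|\xi|^{p-2}\operatorname{tr}X-(p-2)|\xi|^{p-4}\langle X\xi,\xi\rangle\,,\qquad F_0(0,X):=0\,,
$$
so that $-\Delta_p z=F_0(\nabla z,D^2z)$. The function $F_0$ is continuous, and nonincreasing in $X$. Subsolutions (supersolutions) are real-valued and upper (lower) semicontinuous up to the boundary, and $w^*$ and $w_*$ denote the upper and lower semicontinuous envelopes of $w$. Three standard facts are taken from \cite{CIL92}.

\smallskip
\noindent\textbf{Comparison principle} \cite[Theorem~8.2]{CIL92}. \emph{Let $z$ be a subsolution and $Z$ a supersolution in $(t_0,\infty)\times\Omega$, either both to \eqref{a1} or both to $\partial_t z=\Delta_p z$. If $z\le Z$ for $t=t_0$ and for $x\in\partial\Omega$, then $z\le Z$.}

\smallskip
\noindent\textbf{Perron's lemmas} \cite[Lemmas~4.2 and~4.4]{CIL92}. \emph{Consider a continuous degenerate elliptic or parabolic equation in an open set $O$.}
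\begin{enumerate}
\item[(P1)] \emph{If $w$ is the supremum of a nonempty, locally uniformly bounded family of subsolutions, then $w^*$ is a subsolution.}
\item[(P2)] \emph{If $w$ is a locally bounded subsolution and $w_*$ is not a supersolution, there is a subsolution $\tilde w\ge w$, $\tilde w\not\equiv w$, equal to $w$ outside a compact subset of $O$.}
\end{enumerate}
No monotonicity of the equation in the unknown is needed here: (P1) is a passage to the limit in the test inequality, and (P2) is proved by taking locally the maximum of $w$ and a slightly raised test function.

\smallskip
\noindent\textbf{Theorem on sums} \cite[Theorem~3.2]{CIL92}. \emph{Let $g\in C(\Omega)$, and suppose that $g(x)-g(y)-\Phi(x,y)$ has a local maximum at a point $(x,y)\in\Omega\times\Omega$ near which $\Phi$ is $C^2$. Put $H:=D^2\Phi(x,y)$. For every $\e>0$, there are symmetric matrices $X$ and $Y$ such that $(\nabla_x\Phi,X)\in\bar J^{2,+}g(x)$, $(-\nabla_y\Phi,Y)\in\bar J^{2,-}g(y)$, and $\operatorname{diag}(X,-Y)\le H+\e H^2$.}

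\smallskip
Two elementary remarks will be used without further mention. First, if $\varphi$ touches $Z$ from below at $(t,x)$, then $\varphi(t,\cdot)$ touches $Z(t,\cdot)$ from below at $x$, and $\partial_t\varphi(t,x)$ is at least the left time derivative of $Z$. The symmetric statement holds for touching from above. We may thus read $\partial_t$ as a left derivative and, for $Z=a(t)w(x)+b(t)$ with $a>0$, compute as if $w$ were smooth, using the viscosity inequality it satisfies and its Lipschitz bound, if any. Second, a nonnegative function satisfies the subsolution inequality for our equations wherever it vanishes, since a test function touching it from above has a minimum there.

\section{Upper and lower bounds}\label{sec:b}

Let $\nu$ be the inner unit normal to $\partial\Omega$. Since $\partial\Omega$ is $C^2$, there is $\rho>0$ such that
$$
B(\bar x+\rho\nu(\bar x),\rho)\subset\Omega\,,\qquad B(\bar x-\rho\nu(\bar x),\rho)\cap\Omega=\emptyset\,,\qquad \bar x\in\partial\Omega\,.
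$$
In particular, $d(\bar x+r\nu(\bar x))=r$ for $r\in[0,\rho]$. Also, each $x\in\Omega$ can be written $x=\bar x+d(x)\nu(\bar x)$, where $\bar x$ is a nearest boundary point.

\subsection{Upper bound}

With $D:=\operatorname{diam}\Omega$, we define
$$
k:=2+\frac N\rho\,,\qquad G(r):=\frac{1-e^{-kr}}k\,,\qquad \psi(x):=G(d(x))\,,
$$
and the constants
$$
m:=G'(D)^{p-1}\,,\qquad A:=(\alpha/m)^\alpha\,.
$$
Then $\psi\in C_0(\bar\Omega)$, $0<\psi\le\min\{1,d\}$ in $\Omega$, and $\|\nabla\psi\|_\infty\le1$.

\begin{lemma}\label{leb1}
In the viscosity sense, $-\Delta_p\psi-|\nabla\psi|^{p-1}\ge m$ in $\Omega$.
\end{lemma}

\begin{proof}
Let $x=\bar x+d(x)\nu(\bar x)\in\Omega$ and $y:=\bar x-\rho\nu(\bar x)$. Then $d\le|\cdot-y|-\rho$ in $\Omega$, with equality at $x$. Hence a test function touching $\psi$ from below at $x$ also touches the smooth function $\Psi:=G(|\cdot-y|-\rho)$ from below at $x$, and it suffices to check the inequality for $\Psi$. Since $G''=-kG'$ and $|x-y|\ge\rho$, we have at $x$
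\[
-\Delta_p\Psi-|\nabla\Psi|^{p-1}=G'(d(x))^{p-1}\Big[(p-1)k-\frac{N-1}{|x-y|}-1\Big]\ge m\,.\qedhere
\]
\end{proof}

\begin{lemma}\label{leb2}
Let $q\ge p-1$ and let $z$ be a subsolution to \eqref{a1} in $Q$ which vanishes for $x\in\partial\Omega$. With $T:=\max_{\bar\Omega} z(0)/m$, we have
$$
z(t,x)\le A\,(t-T)^{-\alpha}\,\psi(x)\,,\qquad t>T\,,\ x\in\bar\Omega\,.
$$
\end{lemma}

\begin{proof}
We let $\psi+mT$ sink at constant speed until time $T$, and then let $\psi$ decay:
$$
Z(t,x):=a(t)\psi(x)+m(T-t)_+\,,\qquad a(t):=\Big(1+\frac m\alpha(t-T)_+\Big)^{-\alpha}.
$$
For $t\le T$ we have $a=1$ and $\partial_tZ=-m$, while for $t>T$ we have $\partial_tZ=-ma^{p-1}\psi$. In both cases, $\partial_tZ\ge-ma^{p-1}$. As $|\nabla Z|\le1$ and $q\ge p-1$, Lemma~\ref{leb1} gives
$$
-\Delta_pZ-|\nabla Z|^q\ge-\Delta_pZ-|\nabla Z|^{p-1}\ge ma^{p-1}\,.
$$
Thus $Z$ is a nonnegative supersolution to \eqref{a1} with $Z(0)\ge z(0)$, and $z\le Z$ by the comparison principle. It remains to note that $a(t)\le A(t-T)^{-\alpha}$ for $t>T$.
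\end{proof}

\subsection{Lower bound}

We begin with a small bump which is a strict subsolution to the equation in \eqref{a7}.

\begin{lemma}\label{leb3}
Let $R>0$ and $\phi(x):=\e\,\big(e^{-N|x|^2/R^2}-e^{-N}\big)_+$. If $\e>0$ is small enough, there is $\beta>0$ such that
\begin{equation}\label{b1}
\Delta_p\phi+\alpha\phi\ge\beta|\nabla\phi|\;\text{ in }\;B(0,R)\,.
\end{equation}
Moreover, $\e e^{-N}(1-|x|/R)\le\phi(x)\le\e$ in $B(0,R)$.
\end{lemma}

\begin{proof}
Put $h(x):=e^{-N|x|^2/R^2}-e^{-N}$. On the sphere $|x|=R$,
$$
\Delta_ph=\frac{|\nabla h|^{p-1}}R\,\big[(p-1)(2N-1)-(N-1)\big]>0\,.
$$
So $h$ has a positive lower bound on the compact set $\{|x|\le R:\ \Delta_ph\le0\}$. For small $\e$, the continuous function $\Delta_p(\e h)+\alpha\e h=\e(\e^{p-2}\Delta_ph+\alpha h)$ is therefore positive on the whole closed ball, which gives \eqref{b1}. The lower bound for $\phi$ follows from $e^s-1\ge s$.
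\end{proof}

The margin $\beta|\nabla\phi|$ in \eqref{b1} allows the bump to travel at speed $\beta/(1+t)$ while it decays. This speed is not integrable, so the bump can reach any part of $\Omega$.

\begin{lemma}\label{leb4}
Let $Z\ge0$ be a supersolution to $\partial_tZ=\Delta_pZ$ in $Q$ such that $Z(0,x_0)>0$ for some $x_0\in\Omega$. There are $c>0$ and $T>0$ such that
$$
Z(t,x)\ge c\,(1+t)^{-\alpha}\,d(x)\,,\qquad t\ge T\,,\ x\in\bar\Omega\,.
$$
\end{lemma}

\begin{proof}
Put $K_r:=\{x\in\Omega:\ d(x)\ge r\}$. Cover $K_\rho$ by finitely many balls with closures in $\Omega$, and join their centres to $x_0$ by polygonal lines in $\Omega$. This gives $L>0$ such that, for all small $R\in(0,\rho)$, every point of $K_\rho$ is joined to $x_0$ by a polygonal line in $K_R$ of length at most $L$. Adding a normal segment, we reach every point of $K_R$ by such a line of length at most $L+\rho$. We fix $R$ so small that, in addition, $Z(0)$ has a positive lower bound on $B(x_0,R)$. We then take $\phi$ and $\beta$ from Lemma~\ref{leb3}, with $\e$ so small that $\phi(\cdot-x_0)\le Z(0)$.

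Given $y\in K_R$, let $\gamma(t)$ start from $x_0$, follow such a line to $y$ at speed $\beta/(1+t)$, and stop there. Then $\gamma(t)=y$ for $t\ge T:=e^{(L+\rho)/\beta}$. The function
$$
z(t,x):=(1+t)^{-\alpha}\phi(x-\gamma(t))
$$
vanishes for $x\in\partial\Omega$. Where it is positive, \eqref{b1} and the identity $\alpha+1=\alpha(p-1)$ give
$$
\partial_tz\le(1+t)^{-\alpha-1}\big(\beta|\nabla\phi|-\alpha\phi\big)\le(1+t)^{-\alpha-1}\Delta_p\phi=\Delta_pz\,.
$$
By the comparison principle $z\le Z$, whence
$$
Z(t,x)\ge(1+t)^{-\alpha}\phi(x-y)\,,\qquad t\ge T\,,\ x\in\Omega\,,\ y\in K_R\,.
$$
Choose $y=x$ if $d(x)\ge R$, and $y=\bar x+R\nu(\bar x)$ otherwise. Then $R-|x-y|=\min\{R,d(x)\}\ge Rd(x)/D$, and the claim follows with $c=\e e^{-N}/D$.
\end{proof}

\section{A comparison lemma and the profiles}\label{sec:c}

We treat \eqref{a5} and \eqref{a7} together. Fix $\kappa\in\{0,1\}$ and consider
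\begin{equation}\label{c1}
-\Delta_pw-\kappa|\nabla w|^{p-1}-\alpha w=0\;\text{ in }\;\Omega\,.
\end{equation}
If $w$ is a subsolution (supersolution) to \eqref{c1} and $s\in\RR$, then $(t+s)^{-\alpha}w(x)$ is a subsolution (supersolution) to
\begin{equation}\label{c2}
\partial_tz-\Delta_pz=\kappa|\nabla z|^{p-1}
\end{equation}
for $t>-s$. Let $\mathcal S$ be the set of nonnegative subsolutions to \eqref{c1} which vanish on $\partial\Omega$.

\begin{lemma}\label{lec1}
Every $w\in\mathcal S$ satisfies $w\le A\psi$. If $W\ge0$ is a supersolution to \eqref{c1} which is not identically zero in $\Omega$, then $W\ge cd$ for some $c>0$, and $w\le W$ for every $w\in\mathcal S$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{leb2} with $q=p-1$ to $(1+t)^{-\alpha}w$, multiply by $t^\alpha$, and let $t\to\infty$: this gives $w\le A\psi\le Ad$. Lemma~\ref{leb4} applied to $(1+t)^{-\alpha}W$ gives $W\ge cd$. Hence $w\le s^{-\alpha}W$ for some $s>0$, and the comparison principle for \eqref{c2} yields $(t+1)^{-\alpha}w\le(t+s)^{-\alpha}W$ for all $t>0$. Multiply by $t^\alpha$ and let $t\to\infty$ once more.
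\end{proof}

\begin{proposition}\label{prc2}
Equation \eqref{c1} has exactly one solution $g\in C_0(\bar\Omega)$ which is positive in $\Omega$. For some $c>0$, it satisfies
\begin{equation}\label{c3}
c\,d(x)\le g(x)\le A\,d(x)\,,\qquad |g(x)-g(y)|\le A|x-y|\,,\qquad x,y\in\bar\Omega\,.
\end{equation}
\end{proposition}

\begin{proof}
Let $g:=\sup\mathcal S$. By Lemma~\ref{lec1}, $g^*\le A\psi$, so that $g^*\in\mathcal S$ by (P1). Thus $g=g^*$ is the largest element of $\mathcal S$, and $g_*$ is a supersolution by (P2). It is not identically zero, because $\mathcal S$ contains a translate of the bump of Lemma~\ref{leb3} with $R=\rho$. Lemma~\ref{lec1} now gives $g_*\ge cd$ and $g\le g_*$. Hence $g$ is a continuous positive solution satisfying the first part of \eqref{c3}. Uniqueness also follows from Lemma~\ref{lec1}.

For the Lipschitz bound, it suffices to prove that $g(x)-g(y)\le AG(|x-y|)$. Suppose on the contrary that $g(x)-g(y)-AG(|x-y|)$ has a positive maximum over $\bar\Omega\times\bar\Omega$, attained at $(x,y)$. Then $x\ne y$ and $x\in\Omega$. Also $y\in\Omega$, since otherwise $g(x)\le AG(d(x))\le AG(|x-y|)$. Put
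$$
e:=\frac{x-y}{|x-y|}\,,\qquad \xi:=AG'(|x-y|)\,e\,.
$$
The Hessian matrix $H$ of $\Phi:=AG(|x-y|)$ vanishes on the vectors $(\zeta,\zeta)$, $\zeta\in\RR^N$, and $(e,-e)$ is an eigenvector of $H$ with eigenvalue $2AG''=-2k|\xi|$. Apply the theorem on sums with $\e=1/(4k|\xi|)$ and test the matrix inequality on these vectors. We obtain $X\le Y$ and $\langle(Y-X)e,e\rangle\ge2k|\xi|$, so that $\operatorname{tr}(Y-X)\ge2k|\xi|$. Subtracting the viscosity inequalities at $x$ and $y$, in which the terms $\kappa|\xi|^{p-1}$ cancel, we find
$$
\alpha A\ge\alpha\,(g(x)-g(y))\ge F_0(\xi,X)-F_0(\xi,Y)\ge2k|\xi|^{p-1}\ge2kA^{p-1}m=2k\alpha A\,.
$$
This is impossible, as $k>2$.
\end{proof}

Taking $\kappa=1$ and $\kappa=0$ proves the statements about $f$ and $f_0$ in Theorems~\ref{th1} and~\ref{th2}.

\section{Well-posedness}\label{sec:d}

\begin{proposition}\label{prd1}
Let $u_0$ satisfy \eqref{a4}. If $q\in[p-1,p]$, or if $q>p$ and \eqref{a8} holds, then \eqref{a1}-\eqref{a3} has exactly one solution.
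\end{proposition}

\begin{proof}
Uniqueness follows from the comparison principle. For existence, we first show that, for each $\eta>0$, there is a nonnegative $W\in C_0(\bar\Omega)$ such that
\begin{equation}\label{d1}
-\Delta_pW\ge|\nabla W|^q\,,\qquad u_0\le\eta+W\;\text{ in }\;\Omega\,.
\end{equation}
If $q>p$, take $W:=f/\|\nabla f\|_\infty$, for which $-\Delta_pW\ge|\nabla W|^{p-1}$ and $|\nabla W|\le1$. If $q\in[p-1,p]$, take $W:=\ln(1+M\psi)$. The second inequality in \eqref{d1} holds for large $M$, because $\{u_0\ge\eta\}$ is a compact subset of $\Omega$. If $\varphi$ touches $W$ from below at some point, then $(e^\varphi-1)/M$ touches $\psi$ from below there, and Lemma~\ref{leb1} gives
$$
-\Delta_p\varphi\ge|\nabla\varphi|^{p-1}+(p-1)|\nabla\varphi|^p\ge|\nabla\varphi|^q\,.
$$

Now let $\mathcal P$ be the set of nonnegative subsolutions $z$ to \eqref{a1} which vanish for $x\in\partial\Omega$ and satisfy $z(0)\le u_0$, and put $u:=\sup\mathcal P$. Given $\eta>0$, choose $\chi\in C_c^\infty(\Omega)$ with $\|\chi-u_0\|_\infty\le\eta$, and set $C:=\|\Delta_p\chi+|\nabla\chi|^q\|_\infty$. Then $(\chi-\eta-Ct)_+\in\mathcal P$. The supersolutions $\chi+\eta+Ct$ and $\eta+W$ lie above every element of $\mathcal P$ by the comparison principle. Therefore
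$$
(\chi-\eta-Ct)_+\le u_*\le u^*\le\min\{\chi+\eta+Ct\,,\ \eta+W\}\,.
$$
As $\eta$ is arbitrary, both $u_*$ and $u^*$ satisfy \eqref{a2} and \eqref{a3}. By (P1), $u^*\in\mathcal P$, so that $u=u^*$, and $u_*$ is a supersolution by (P2). The comparison principle gives $u\le u_*$. Hence $u$ is continuous and solves \eqref{a1}-\eqref{a3}.
\end{proof}

\section{Large time behaviour}\label{sec:e}

It remains to prove \eqref{a6} and \eqref{a9}. Let $u$ be a solution to \eqref{a1}-\eqref{a3} with $u_0$ satisfying \eqref{a4}. Put $g:=f$ if $q=p-1$ and $g:=f_0$ if $q>p-1$. The function $u$ is nonnegative by the comparison principle, and it is a supersolution to $\partial_tz=\Delta_pz$. Lemmas~\ref{leb2} and~\ref{leb4}, together with \eqref{c3}, thus provide $T_0\ge1$ and $\Lambda\ge1$ such that
\begin{equation}\label{e1}
(\Lambda T)^{-\alpha}g\le u(T)\le(T/\Lambda)^{-\alpha}g\,,\qquad T\ge T_0\,.
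\end{equation}
In both cases $(t+\Lambda T_0)^{-\alpha}g$ is a subsolution to \eqref{a1}, and it lies below $u$ at time $T_0$. Consequently,
\begin{equation}\label{e2}
t^\alpha u(t)\ge\Big(1+\frac{\Lambda T_0}t\Big)^{-\alpha}g\,,\qquad t\ge T_0\,.
\end{equation}
For the upper bound, let $T\ge T_0$ and $a(t):=(t-T+T/\Lambda)^{-\alpha}$ for $t\ge T$. Then $u(T)\le a(T)g$ by \eqref{e1}.

\medskip
\noindent\textbf{Case 1: $q=p-1$.} The function $a(t)f$ solves \eqref{a1}, so that $u(t)\le a(t)f$ for $t\ge T$. With $T=T_0$, we get
$$
t^\alpha u(t)\le\Big(1-\frac{T_0}t\Big)^{-\alpha}f\,,\qquad t>T_0\,.
$$
Together with \eqref{e2}, this proves \eqref{a6} and Theorem~\ref{th1}.

\medskip
\noindent\textbf{Case 2: $q>p-1$.} The function $a(t)f_0$ solves $\partial_tz=\Delta_pz$, and its gradient is bounded by $Aa(t)$ according to \eqref{c3}. Hence
$$
a(t)f_0(x)+A^q\int_T^ta(s)^q\,ds
$$
is a supersolution to \eqref{a1} for $t>T$, and it lies above $u$ by the comparison principle. Since $\alpha q>1$, it follows that
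$$
u(t)\le(t-T)^{-\alpha}f_0+C\,T^{1-\alpha q}\,,\qquad t>T\ge T_0\,,
$$
with $C:=A^q\Lambda^{\alpha q-1}/(\alpha q-1)$. For large $t$, we choose $T:=t^{(p-1)/q}\in[T_0,t/2]$. Then $T^{-\alpha q}=t^{-\alpha-1}$, so that
$$
t^\alpha u(t)\le\Big(1-\frac Tt\Big)^{-\alpha}f_0+C\,\frac Tt\,,\qquad \frac Tt=t^{-(q-p+1)/q}\,.
$$
Together with \eqref{e2}, this proves \eqref{a9} and Theorem~\ref{th2}. \qed

\end{document}
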